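\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\proj}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\cycl}{N_1}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cycx}[1]{\cycl(#1,X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Free rational curves and the Picard number]{Free rational curves of large degree and the Picard number of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30}

\begin{abstract}
We prove that a Fano manifold of dimension $n\ge 5$ whose free rational curves have anticanonical degree at least $n-1$ has Picard number at most three, which is optimal. When the degrees are at least $n+1-k$ we give a bound independent of $n$, under an additional assumption on the subvarieties of codimension at most $k$. No condition on the pseudoindex is required.
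\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and Picard number $\rho_X$. Its {\em pseudoindex} $i_X$ is the least anticanonical degree of a rational curve. Looking only at curves through a general point, one obtains the larger invariant
$$l_X:=\min\{-K_X\cdot C \mid C\subset X \text{ a free rational curve}\}\le n+1 ,$$
which is the degree of a minimal dominating family. We call $k_X:=n+1-l_X$ the {\em codegree} of $X$.\par
\medskip
In 1990 Wi\'sniewski \cite{Wi} proved that $i_X>(n+2)/2$ forces $\rho_X=1$. The inequality $\rho_X(i_X-1)\le n$, conjectured in \cite{BCDD}, was proved in 2026 in \cite{OAI}. These results give no information when $i_X=1$, and this can happen however large $l_X$ is: blowing up $\proj^n$ along $k\ge1$ general linear subspaces of codimension two gives $i_X=1$, $k_X=k$ and $\rho_X=k+1$ (Example (\ref{ex})). This leads to the following problem.

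\begin{question}\label{Q}
Is the Picard number of a Fano manifold bounded in terms of its codegree alone? Is $\rho_X\le k_X+1$ when $n$ is large with respect to $k_X$?
\end{question}

We have not found the question stated in this generality, but its first cases have been studied. If $k_X=0$, then $X=\proj^n$ by the work of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}. Chierici and Occhetta \cite{ChO} considered minimal dominating families of degree $n$ and $n-1$, assuming $i_X\ge2$. For toric manifolds, Chen, Fu and Hwang \cite{CFH} proposed a bound on $\rho_X$ in terms of $n$ and of the degree of a minimal component. In 2015 Casagrande and Druel \cite{CD} treated the case $k_X=1$ with no assumption on $i_X$; for $n\ge 3$ their description gives $\rho_X\le2$.\par
\medskip
In this paper we settle the next case.

\begin{theorem}\label{two}
Let $X$ be a Fano manifold of dimension $n\ge5$ with $l_X\ge n-1$. Then $\rho_X\le k_X+1\le 3$, and the bound is attained for all such $n$ and $k_X$.
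\end{theorem}

For arbitrary codegree we prove the following.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of dimension $n$ and codegree $k$, and let $m\ge1$ be an integer such that
\begin{itemize}
\item[$(*)$] every subvariety of codimension at most $k$ is joined to a very general point of $X$ by a rational curve of anticanonical degree at most $m(n+1)$.
\end{itemize}
If $n>(m+1)k$, then
$$\rho_X\le (m+1)k^2+1 .$$
In any dimension, $\rho_X$ is bounded by a function of $k$ and $m$.
\end{theorem}

Every Fano manifold satisfies $(*)$ for some $m$, by \cite{KMM}, and in the blow-ups above one can take $m=2$. We have not been able to bound $m$ in terms of $k$, so for $k\ge3$ our answer to Question (\ref{Q}) is only partial.\par
\medskip
The key result is Proposition (\ref{limit}), a lower bound for the dimension of the locus of the cycles which break off from a very free curve at a given subvariety. It allows us to enlarge a subvariety while controlling the classes of its curves, unless we run into a curve of degree one. We smooth such curves into free ones, and their number is then limited by gaps in the set of degrees of free curves.\\
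Section (\ref{back}) collects the facts we need on families of rational curves, and section (\ref{limits}) is devoted to Proposition (\ref{limit}). Theorems (\ref{main}) and (\ref{two}) are proved in sections (\ref{large}) and (\ref{low}).

\section{Families of rational curves}\label{back}

Throughout, $X$ is a Fano manifold of dimension $n$, and subvarieties are closed and irreducible. The {\em degree} of a curve, map or numerical class $\beta$ is $\deg\beta:=-K_X\cdot\beta$. A {\em line} is a rational curve of degree one. For a closed subset $Y\subset X$ we write $\cycx{Y}\subset\cycl(X)$ for the span of the classes of the curves in $Y$.

We denote by $\M_{0,r}(\beta)$ the projective moduli space of $r$-pointed stable maps of genus zero and numerical class $\beta$, with evaluations $\ev_1,\dots,\ev_r$. Only finitely many effective classes have a given degree. We will freely use the following standard facts (see \cite[II.1--II.5]{Ko}).
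\begin{itemize}
\item[(F1)] All rational curves through a very general point are free.
\item[(F2)] At a free map $f\colon\proj^1\to X$ the scheme $\mathrm{Hom}(\proj^1,X)$ is smooth of dimension $n+\deg f$, and evaluation at a point of $\proj^1$ is smooth. For a very free map, evaluation at two distinct points is smooth.
\item[(F3)] If $Y$ is a subvariety, every component of $\ev_1^{-1}(Y)\subset\M_{0,r}(\beta)$ has dimension at least $\dim Y+\deg\beta+r-3$.
\item[(F4)] (Bend and Break) A positive dimensional family of rational curves through two distinct fixed points degenerates to a reducible or non reduced cycle through these points.
\end{itemize}

\begin{lemma}\label{numeq} (Cf. \cite[II.4.19]{Ko}, \cite[Lemma 4.1]{ACO})
Let $\Gamma\subset\M_{0,2}(\beta)$ be a complete curve. Then $\ev_{2*}[\Gamma]-\ev_{1*}[\Gamma]$ is a linear combination of classes of components of the maps parametrized by $\Gamma$.
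\end{lemma}

\begin{lemma}\label{cone} (Cf. \cite[Proposition 2.8, Corollary 2.13]{NO})
Let $x$ be a very general point, $\alpha$ the class of a rational curve of degree $l_X$ through $x$, and $Z_\alpha$ the union of the rational curves of class $\alpha$ through $x$. Then $Z_\alpha$ is closed, its components contain $x$ and have dimension at least $l_X-1$, and $\cycx{Z_\alpha}=\R\alpha$.
\end{lemma}

\begin{lemma}\label{line}
Let $Y$ be a subvariety and $\tau\notin\cycx{Y}$ the class of a line. Let $T$ be an irreducible component of $\ev_1^{-1}(Y)\subset\M_{0,2}(\tau)$, and set $Y_T:=\ev_2(T)$. Then
$$\dim Y_T=\dim T\ge\dim Y\qquad\text{and}\qquad \cycx{Y_T}\subset\cycx{Y}+\R\tau .$$
The general member of $T$ has irreducible domain.
\end{lemma}

\begin{proof}
The family $T$ is stable under moving the second marked point. This gives the last assertion, and shows that $Y_T$ is a union of lines of class $\tau$, so $Y_T\not\subset Y$. By (F3) and Lemma (\ref{numeq}) it remains to check that $\ev_2\colon T\to Y_T$ is finite over $Y_T\setminus Y$. If a fiber over such a point contained a curve $\Gamma$, we would have $\ev_{1*}[\Gamma]\in\R\tau\cap\cycx{Y}=0$. Then $\Gamma$ would be a family of lines through two fixed points, against (F4).
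\end{proof}

The next statement is an instance of the optimal Bend and Break of Jovinelly, Lehmann and Riedl \cite[Section 2]{JLR}. For rational curves the proof is short, and we include it.

\begin{proposition}\label{gap}
If $X$ carries a free map of degree $d$, then $d\ge l_X\lceil d/(n+1)\rceil$.
\end{proposition}

\begin{proof}
Set $s=\lceil d/(n+1)\rceil$, so that $d+n-sn\ge s$. Fix distinct points $p_1,\dots,p_s\in\proj^1$, and deform the map until their images $x_1,\dots,x_s$ are very general. The deformations sending each $p_i$ to $x_i$ form a family of dimension at least $s$.

Embed $X$ in a projective space, and regard these maps as points of the projective space of vectors of binary forms. On the closure of the family, vanishing at $p_i$ is a single linear condition. Hence some limit vanishes at all the $p_i$.

A one parameter family tending to this limit gives a rational map from a ruled surface to $X$ with $s$ base points on one fiber, the $i$-th lying on a section which is contracted to $x_i$. After resolving, the exceptional tree over the $i$-th point has as image a connected curve containing $x_i$. By (F1) its degree is at least $l_X$. Since $-K_X$ is ample, $d\ge s\,l_X$.
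\end{proof}

\section{Limits of free curves}\label{limits}

In this section $Y\subset X$ is a subvariety, and $U\subsetneq\cycl(X)$ is a subspace spanned by classes of curves and containing $\cycx{Y}$. For every class $\beta$ let $T_\beta\subset\M_{0,2}(\beta)$ be the set of stable maps with $\ev_1\in Y$ having a component whose class is not in $U$. This set is closed, because the class of a component specializes to a sum of classes of components. We set $Y_\beta:=\ev_2(T_\beta)$.

Dimension estimates for the loci of limits of minimal curves are given in \cite[Proposition 3.3]{NO}; here we need one for pieces of limits of very free curves. We compactify by means of a weighted projective space, as is done for curves through a general point in \cite[Section 3]{OAI}.

\begin{proposition}\label{limit}
There is a class $\beta$ such that $Y_\beta\neq\emptyset$ and
$$\dim Y_\beta\ge\dim Y+\deg\beta-1 .$$
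\end{proposition}

\begin{proof}
Assume by contradiction that $\dim Y_\beta\le\dim Y+\deg\beta-2$ whenever $Y_\beta\ne\emptyset$. Choose a divisor $D\not\equiv0$ which is trivial on $U$.\par
\smallskip
{\em Step 1: a family of very free maps.}
There is a very free curve through any point of $Y$ \cite[IV.3.9]{Ko}, and the classes of free curves span $\cycl(X)$ (see \cite[Section 3]{OAI}). Gluing on a free curve and smoothing if necessary, we get a very free map $f$ with $f(0)\in Y$ and $D\cdot f\neq0$. After composing with a double cover we may assume $\delta:=\deg f\ge n+2$.

Deform $f$ so that $x:=f(\infty)$ is very general. By (F2), an irreducible component $F$ through $f$ of the space of maps sending $0$ into $Y$ and $\infty$ to $x$ has dimension
$$N:=\delta+\dim Y-n\ge2 .$$
By (F1), (F2) and the choice of $x$, for all $\beta$ and $d$ we have
\begin{equation}\label{count}
\dim\{g\colon\proj^1\to X \mid \deg g=d,\ g(0)\in Y_\beta,\ g(\infty)=x\}\le d+\dim Y_\beta-n .
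\end{equation}
This includes $d=0$, since $x\in Y_\beta$ only if $Y_\beta=X$.\par
\smallskip
{\em Step 2: a complete curve of maps.}
Embed $X$ in the space of lines of a vector space $W$ by means of $-aK_X$. Fix $v\in W$ over $x$, and set $e=a\delta$. Every member of $F$ is represented by a unique polynomial without zeros
$$P(t)=v\,t^e+w_1t^{e-1}+\dots+w_e,\qquad w_j\in W .$$
Let $\overline F$ be the closure of $F$ in $W^e$. Rescaling $t$ preserves $\overline F$ and acts on $w_j$ with weight $j$. Therefore $\Pi:=(\overline F\setminus\{0\})/\C^*$ is a projective variety of dimension $N-1$.

Let $\Sigma\subset W^e$ be the set of polynomials of the form
$$G(t)\;t^{m_0}\prod_{i=1}^s(t-p_i)^{m_i},$$
where $G$ represents a possibly constant map $g$ with $g(\infty)=x$ and, for some $\beta$,
$$g(0)\in Y_\beta,\qquad \deg g+\deg\beta+s\le\delta .$$
The set $\Sigma$ is constructible and $\C^*$-invariant. By (\ref{count}) and our assumption, each of the finitely many sets of which it is made has dimension at most
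$$\deg g+\dim Y_\beta-n+s\le\delta-\deg\beta+\dim Y_\beta-n\le N-2 .$$
So its closure cuts a subset of codimension at least two on $\Pi$. Choose a complete curve in $\Pi$ which avoids this subset and meets the image of $F$.

Pull this curve back by the finite map from an ordinary projective space which raises each coordinate to its weight, and normalize a component. We obtain a smooth projective curve $B$, a line bundle $\lambda$ of positive degree on $B$, and sections $w_j\in H^0(B,\lambda^j)\otimes W$. The corresponding polynomial $P_b$ belongs to $\overline F\setminus\Sigma$ for every $b\in B$, and to $F$ for general $b$.\par
\smallskip
{\em Step 3: the ruled surface.}
Let $S\to B$ be the ruled surface compactifying the total space of $\lambda$, with zero section $\sigma_0$, section at infinity $\sigma_\infty$ and fiber $\Phi$. Then
\begin{equation}\label{ruled}
\sigma_0\equiv\sigma_\infty+(\deg\lambda)\,\Phi .
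\end{equation}
The polynomials $P_b$ define a rational map $S\dashrightarrow X$, whose indeterminacy points are their zeros. It is regular along $\sigma_\infty$, contracts $\sigma_\infty$ to $x$, and sends the general point of $\sigma_0$ into $Y$. Let $\pi\colon\widetilde S\to S$ resolve it, and let $h\colon\widetilde S\to X$ be the resulting morphism.

We claim that $h_*[E]\in U$ for every $\pi$-exceptional curve $E$ lying over a point of $\sigma_0$. Suppose this fails over the point $\sigma_0\cap\Phi_b$. The reduced preimage of this point is a tree of rational curves. Mark on it its intersections with the strict transforms of $\sigma_0$ and of $\Phi_b$, in this order. After stabilization, the restriction of $h$ to the tree is a point of some $T_\beta$.

Hence the restriction $g$ of $h$ to the strict transform of $\Phi_b$ satisfies $g(0)\in Y_\beta$. Over each of the other $s$ zeros of $P_b$ there is an exceptional tree of positive degree, so $\deg g+\deg\beta+s\le\delta$. Thus $P_b\in\Sigma$, which is excluded, and the claim follows.

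By the claim, and since $\cycx{Y}\subset U$, we have $h_*\pi^*\sigma_0\in U$. Moreover $h_*\pi^*\sigma_\infty=0$. Intersecting (\ref{ruled}) with $D$ we get $(\deg\lambda)\,D\cdot f=0$, a contradiction.
\end{proof}

For an irreducible closed subset $T\subset T_\beta$ we set $Y_T:=\ev_2(T)$. We denote by $U_T$ the span of $U$ and of the classes of the components of the general member of $T$.

\begin{lemma}\label{split}
If $\cycx{Y_T}\not\subset U_T$, then there is an irreducible closed subset $T'\subset T$ such that $U_{T'}\supsetneq U_T$ and $\dim Y_{T'}\ge\dim Y_T-1$.
\end{lemma}

\begin{proof}
Let $T^\flat\subsetneq T$ be the closed set of members having a component whose class is not in $U_T$. Every irreducible component $T'$ of $T^\flat$ has $U_{T'}\supsetneq U_T$. So it is enough to exclude that $\ev_2(T^\flat)$ is empty or has codimension at least two in $Y_T$.

Assume this is the case, set $r=\dim Y_T$, and let $D$ be a divisor which is trivial on $U_T$. If $H$ is very ample on $Y_T$, a general intersection of $r-1$ members of $|H|$ avoids $\ev_2(T^\flat)$, so its class lies in $U_T$ by Lemma (\ref{numeq}). Thus $D\cdot H^{r-1}=0$ on $Y_T$ for every ample $H$. When $r\ge2$, replacing $H$ by $H+\epsilon D$ gives also $D^2\cdot H^{r-2}=0$.

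By the Hodge index theorem, in the form \cite[Theorem 9.6.3]{Kl}, these two equalities imply that $D$ is numerically trivial on $Y_T$. Hence $\cycx{Y_T}\subset U_T$, a contradiction.
\end{proof}

\begin{corollary}\label{step}
Set $c=\codim Y$ and assume that $l_X>c+1$. Then one of the following holds:
\begin{itemize}
\item[(a)] $Y$ meets a line whose class is not in $U$;
\item[(b)] there are a subvariety $Y'$ and a subspace $U'\supsetneq U$, spanned by classes of curves, such that
$$\cycx{Y'}\subset U',\qquad \dim Y'>\dim Y,\qquad \dim U'\le\dim U+c-1 .$$
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition (\ref{limit}) there are a class $\beta$, of degree $d$, and a component $T$ of $T_\beta$ with $\dim Y_T\ge\dim Y+d-1$. In particular $d\le c+1<l_X$. Then $Y_T\ne X$ by (F1), so in fact $d\le c$.

Apply Lemma (\ref{split}) until it stops, say $s$ times. We end up with $T'$ such that $\cycx{Y_{T'}}\subset U_{T'}$. Set $r=\dim U_{T'}-\dim U$. Since $U_T\neq U$ we have $r\ge s+1$, and so
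$$\dim Y_{T'}\ge\dim Y+d-1-s\ge\dim Y+d-r .$$
A stable map of degree $d$ has at most $d$ non contracted components, hence $r\le d$. If $r<d$ we are in case (b). If $r=d$, the image of the general member of $T'$ is a union of $d$ lines with classes independent modulo $U$. One of them meets $Y$, and we are in case (a).
\end{proof}

\section{Large degree}\label{large}

The steps of type (a) in Corollary (\ref{step}) need not increase the dimension. In this section we bound the number of those which do not.

\begin{definition}
A subvariety $Y$ is {\em reached in degree $d$} if there is an irreducible family of maps $f\colon\proj^1\to X$ of degree $d$, with $f(0)\in Y$, on which $f\mapsto f(\infty)$ is dominant. By (F1), such a family has free members.
\end{definition}

Since there are countably many families, condition $(*)$ implies that every proper subvariety of codimension at most $k$ is reached in some degree $d\le m(n+1)$.

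\begin{lemma}\label{glue}
In the setting of Lemma (\ref{line}), assume that $\dim Y_T=\dim Y$. If $Y_T$ is reached in degree $d$, then $Y$ is reached in degree $d+1$.
\end{lemma}

\begin{proof}
Mark the maps which reach $Y_T$ at $0$ and $\infty$. We may enlarge their family to an irreducible component $G$ of the space of two-pointed free maps, of some class $\eta$, with $\ev_1\in Y_T$. Then $\ev_2$ is dominant on $G$ and, by (F2), $\ev_1\colon G\to Y_T$ is dominant too.

Choose a component of $T\times_{Y_T}G$ dominating both factors. Gluing the second point of a member of $T$ to the first point of a member of $G$, we get an irreducible family
$$R\subset\ev_1^{-1}(Y)\subset\M_{0,2}(\tau+\eta)$$
on which $\ev_2$ is dominant. A general $u\in R$ has exactly one node.

Let $M$ be a component of $\ev_1^{-1}(Y)$ containing $R$. By (F3), $\dim M\ge\dim Y+d$. A reducible member of $\ev_1^{-1}(Y)$ close to $u$ consists of a member of $T$ and of a two-pointed free map of degree $d$ whose first point has prescribed image. By (F2) and Lemma (\ref{line}), these members form a set of dimension at most
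$$\dim T+d-1=\dim Y+d-1 .$$
So the general member of $M$ is irreducible. As $\ev_2$ is dominant on $M$, the lemma follows.
\end{proof}

\begin{proposition}\label{run}
Set $k=k_X$, and let $m\ge1$ be such that $l_X\ge mk+2$. Let $Y_0,\dots,Y_b$ be subvarieties of the same dimension, each obtained from the previous one as in Lemma (\ref{line}). If $Y_b$ is reached in a degree $d\le m(n+1)$, then $b\le mk$.
\end{proposition}

\begin{proof}
By repeated applications of Lemma (\ref{glue}), $X$ carries free maps of all the degrees $d,d+1,\dots,d+b$. Set $j=\lceil d/(n+1)\rceil\le m$. By Proposition (\ref{gap}),
$$j(n+1)-jk=j\,l_X\le d\le j(n+1).$$
If $b>mk$, it follows that there is a free map of degree $j(n+1)+1$. Applying Proposition (\ref{gap}) to this map we get
$$(j+1)\,l_X\le j(n+1)+1=j\,l_X+jk+1 ,$$
so $l_X\le mk+1$, against the assumption.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
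The inequality $n>(m+1)k$ is equivalent to $l_X\ge mk+2$. In particular $l_X>k+1$, so Corollary (\ref{step}) applies to all subvarieties of codimension at most $k$.

We construct a sequence of pairs $(Y,U)$ with $\cycx{Y}\subset U$ and $\codim Y\le k$. We start from a component of $Z_\alpha$ and from $U=\R\alpha$, as in Lemma (\ref{cone}). As long as $U\neq\cycl(X)$ we have $Y\ne X$, and we apply Corollary (\ref{step}). In case (a), if $\tau$ is the class of the line, we pass to $(Y_T,U+\R\tau)$ as in Lemma (\ref{line}). In case (b) we pass to $(Y',U')$. At every step $\dim U$ increases and $\dim Y$ does not decrease, so the sequence ends with $U=\cycl(X)$.

At most $k$ steps increase $\dim Y$, and each of them raises $\dim U$ by at most $k$. The other steps are of type (a), and raise $\dim U$ by one. By $(*)$ and Proposition (\ref{run}), there are at most $mk$ of them for each of the values $1,\dots,k$ of $\codim Y$. Therefore
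$$\rho_X\le1+k^2+mk^2 .$$
Finally, the Fano manifolds of dimension at most $(m+1)k$ form a bounded family \cite{KMM}, and this gives the last assertion.
\end{proof}

\begin{example}\label{ex}
For $n\ge2k\ge2$ let $X_k\subset\proj^n\times(\proj^1)^k$ be the graph of the map given by $k$ general pencils of hyperplanes. It is a toric $\proj^{n-k}$-bundle over $(\proj^1)^k$, so $\rho_{X_k}=k+1$. Denoting by $H,F_1,\dots,F_k$ the hyperplane classes of the factors, we have
$$-K_{X_k}=(n+1-k)H+F_1+\dots+F_k .$$
So $X_k$ is Fano, and the general fibers of the exceptional divisors of $X_k\to\proj^n$ are lines. A free curve has $H\cdot C\ge1$, and the linear curves in the fibers $\proj^{n-k}$ are free of degree $n+1-k$. Hence the codegree is $k$.

The class with $H\cdot C=2$ and $F_i\cdot C=1$ is positive on all the invariant divisors, whose classes are $H$, $H-F_i$ and $F_i$. Interpolating in Cox coordinates, a curve of this class joins any point to a general one. Thus $(*)$ holds with $m=2$.
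\end{example}

\section{Low codegree}\label{low}

When $k_X\le2$ we can do without $(*)$, since it is enough to reach a divisor. We use the following consequence of the theory of the Lefschetz defect.

\begin{proposition}\label{defect}
If $l_X\ge4$, then $\rho_X\le\dim\cycx{E}+1$ for every prime divisor $E\subset X$.
\end{proposition}

\begin{proof}
Let $\delta_X$ be the largest codimension of $\cycx{E}$ in $\cycl(X)$. If $\delta_X\ge3$, then $X$ has a fibration in del Pezzo surfaces \cite[Theorem 1.1]{Ca12}. If $\delta_X=2$, then after a sequence of flips $X$ becomes a conic bundle \cite[Theorem 1.3]{Ca26}, whose general fiber avoids the flipped locus. In both cases $l_X\le3$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{two})]
The bound is attained by $\proj^n$ and by the manifolds of Example (\ref{ex}). Let $x$, $\alpha$ and $Z=Z_\alpha$ be as in Lemma (\ref{cone}). If $k_X=0$, then $Z=X$ and $\rho_X=1$. If $k_X=1$, then $\dim Z\ge n-1$, and $\rho_X\le2$ by Proposition (\ref{defect}).\par
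\smallskip
Let now $l_X=n-1$. By Proposition (\ref{defect}) it is enough to find a subvariety $Y'$ with
\begin{equation}\label{goal}
\dim Y'\ge n-1,\qquad \dim\cycx{Y'}\le2 .
\end{equation}
Assume that there is none. Then $\rho_X\ge3$, and all the components of $Z$ have dimension $n-2$.

Apply Corollary (\ref{step}) to one of these components, with $U=\R\alpha$. Case (b) would give (\ref{goal}), so $Z$ meets a line of class $\tau\notin\R\alpha$. For the same reason, by Lemma (\ref{line}), all the components of $\ev_1^{-1}(Z)\subset\M_{0,2}(\tau)$ have dimension $n-2$. Forgetting the second point, the lines of class $\tau$ with a marked point in $Z$ form a family of dimension $n-3$.

Every rational curve of degree $n-1$ through $x$ has class $\alpha$. Indeed, for a different class $\alpha'$ we would have $\dim_x(Z_\alpha\cap Z_{\alpha'})\ge n-4>0$, while $\R\alpha\cap\R\alpha'=0$.\par
\smallskip
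Consider $M=\ev_1^{-1}(x)\subset\M_{0,1}(\alpha+\tau)$. It is not empty, and by (F3) its components have dimension at least $n-2$. Its members have degree $n$, and every rational curve through $x$ has degree at least $n-1$. Hence the irreducible members are birational onto their images, and a reducible member consists of a curve of class $\alpha$ through $x$ and of a line of class $\tau$ not containing $x$.

By (F4), only finitely many curves of class $\alpha$ join $x$ to a given point $y\neq x$. So the reducible members form a set of dimension at most $n-3$, and $M$ has a component $M'$ whose general member is irreducible. Let $Y'$ be the union of the curves in $M'$. It is irreducible, and $\cycx{Y'}\subset\R\alpha+\R\tau$ by Lemma (\ref{numeq}). Since (\ref{goal}) fails, $\dim Y'\le n-2$.

The universal curve over $M'$ has dimension at least $n-1$. Thus a positive dimensional subfamily of $M'$ passes through $x$ and through a general point of $Y'$, and by (F4) it has a reducible member. It follows that $Y'$ is contained in the union of $Z$ and of the lines of class $\tau$. As $x\in Y'$ lies on no line, we get $Y'\subset Z$. This is impossible, because $Y'$ contains a curve of class $\alpha+\tau\notin\R\alpha$.
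\end{proof}

\begin{corollary}
Let $X$ be a Fano manifold of dimension $n\ge5$. If the Seshadri constant of $-K_X$ at some point is greater than $n-2$, then $\rho_X\le3$, and this bound is optimal.
\end{corollary}

\begin{proof}
The Seshadri constant is largest at very general points, so $l_X>n-2$, and Theorem (\ref{two}) applies. On the manifold $X_2$ of Example (\ref{ex}) the divisor $-K_{X_2}-(n-1)H$ is nef, so the Seshadri constant at a general point is at least $n-1$.
\end{proof}

\end{document}
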